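# The upper tail of the spectral radius of i.i.d. sub-Gaussian matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponential probability that a non-Hermitian matrix with i.i.d. sub-Gaussian entries has an eigenvalue near a given point outside the unit disk. This gives a large deviation principle for the upper tail of the spectral radius, with a variational rate function depending on the entry law, and answers a question of Y. Han. We assume a regularity condition on the tails, which every bounded law satisfies, and show by example that it cannot be dropped. For real entries, and for complex entries with $\mathbb E\xi^2=0$, the rate is always the Ginibre rate on an explicit interval next to the edge. It is the Ginibre rate everywhere if and only if the law is sharp sub-Gaussian.

## 1. Introduction

Let $\xi$ be a real or complex random variable with
$$\mathbb E\xi=0,\qquad \mathbb E|\xi|^2=1,\qquad \mathbb Ee^{c|\xi|^2}<\infty\ \text{ for some }c>0 .$$
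Let $X=N^{-1/2}(\xi_{ij})_{i,j\le N}$, where the $\xi_{ij}$ are independent copies of $\xi$. The spectral radius $\rho(X)$ tends to $1$. We study $\mathbb P(\rho(X)\ge r)$ for fixed $r>1$.

Put $\beta=1$ if $\xi$ is real and $\beta=2$ if $\mathbb E\xi^2=0$. One of these two cases is assumed whenever $\beta$ appears. Let
$$h(x)=\tfrac12(x-1-\log x),\qquad h_+(x)=h(\max(x,1)).$$

### Previous results

For Gaussian entries, Xu and Zeng [XZ] proved a large deviation principle (LDP) at speed $N$ with rate $\beta h(r^2)$. Byun, Lee and Oh [BLO] treated elliptic Gaussian ensembles.

The best results for non-Gaussian entries are due to Han [H]. He proved $\mathbb P(\rho(X)>r)\ge e^{-N\beta h(r^2)-o(N)}$ for all sub-Gaussian laws with $\beta\in\{1,2\}$. He proved the matching upper bound for two classes:

- real symmetric laws with $\mathbb E\xi^{2m}\le(2m-1)!!$ for all $m$;
- complex laws whose Laplace transform is dominated by the circular Gaussian one.

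He also showed that the Gaussian rate can fail. In [H, Remark 1.8] he predicts an LDP beyond these classes, and notes that he has no conjectural formula for its rate.

For Wigner matrices, the corresponding theory is due to Guionnet and Husson [GH], Augeri, Guionnet and Husson [AGH], and Cook, Ducatez and Guionnet [CDG].

### The rate function

For $t\in\mathbb C$ define
$$\Lambda(t)=\log\mathbb Ee^{\operatorname{Re}(t\xi)},\qquad \Lambda_0(t)=\tfrac12\mathbb E(\operatorname{Re}t\xi)^2,\qquad \Lambda_\infty(t)=\limsup_{s\to+\infty}s^{-2}\Lambda(st).$$
All log-Laplace transforms on $\mathbb C$ use this pairing, and $\Phi^*(x)=\sup_t\{\operatorname{Re}(tx)-\Phi(t)\}$.

Call $\xi$ **regular** if the upper limit defining $\Lambda_\infty$ is a limit and $\Lambda_\infty$ is differentiable on $\mathbb R^2$. Every bounded law is regular, with $\Lambda_\infty=0$. A real law is regular exactly when $\Lambda(t)/t^2$ has limits, possibly different, at $+\infty$ and $-\infty$.

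A **profile** is a triple $\mathbf m=(m_0,m_1,m_2)$ of measures on $\mathbb C$ such that:

- $m_0$ is a probability measure with finite second moment;
- $m_1$ is a finite positive measure with finite support, possibly zero;
- $m_2=\sum_j\delta_{u_j}$ is a finite sum, possibly empty.

It describes a vector with $N^{1-a/2}m_a(du)$ coordinates near $N^{(a-2)/4}u$, for $a=0,1,2$. The three scales are thus $N^{-1/2}$, $N^{-1/4}$ and $1$. Put $\|\mathbf m\|^2=\sum_a\int|u|^2dm_a$. For $\varepsilon>0$ set
$$(L_{ab})_{0\le a,b\le2}=\begin{pmatrix}\Lambda_0&\Lambda_0&\Lambda\\ \Lambda_0&\Lambda&\Lambda_\infty\\ \Lambda&\Lambda_\infty&\Lambda_\infty\end{pmatrix},\qquad \Phi_a(t)=\frac{\varepsilon^2|t|^2}4+\sum_{b=0}^2\int L_{ab}(tu)\,dm_b(u).$$
The function $\Phi_0$ is the log-Laplace transform of a probability measure $p$, the law of $\sum_ju_j\xi_j$ plus an independent Gaussian. Let $Q$ be the image of $m_0$ under $u\mapsto zu$, and let $H$ denote relative entropy. For $|z|>1$ define
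$$J_\varepsilon(z,\mathbf m)=H(Q\,|\,p)+\int\Phi_1^*(zu)\,dm_1(u)+\int\Phi_2^*(zu)\,dm_2(u),$$
$$I_\varepsilon(z)=\inf_{\|\mathbf m\|\ge1}J_\varepsilon(z,\mathbf m),\qquad I(z)=\lim_{\varepsilon\downarrow0}I_\varepsilon(z),\qquad \mathcal I(r)=\inf_{|z|=r}I(z).$$
Dilating $\varepsilon$ and the variable $u$ by the same factor leaves $J$ unchanged. Hence $I_\varepsilon$ increases as $\varepsilon\downarrow0$, and the limit exists. Taking $m_0$ standard circular Gaussian and $m_1=m_2=0$ gives
$$I(z)\le2h(|z|^2).\tag{1.1}$$
We set $\mathcal I(1)=0$.

### New results

**Theorem 1.** *Let $\xi$ be regular.*

*(a) If $\mathcal F\subset\mathbb C$ is closed and $\mathcal O\subset\mathbb C$ is open, both contained in $\{|z|>1\}$, then*
$$\limsup\tfrac1N\log\mathbb P(\operatorname{spec}X\cap \mathcal F\ne\emptyset)\le-\inf_{\mathcal F}I,\qquad \liminf\tfrac1N\log\mathbb P(\operatorname{spec}X\cap \mathcal O\ne\emptyset)\ge-\inf_{\mathcal O}I .$$

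*(b) The function $\mathcal I$ is continuous and strictly increasing on $[1,\infty)$, and $\max(\rho(X),1)$ satisfies an LDP at speed $N$ with good rate function $\mathcal I$. For every $r>1$,*
$$\lim\tfrac1N\log\mathbb P(\rho(X)\ge r)=-\mathcal I(r),\qquad \lim\tfrac1N\log\mathbb P\Big(\max_{\lambda\in\operatorname{spec}X}\operatorname{Re}\lambda\ge r\Big)=-\inf_{\operatorname{Re}z\ge r}I(z).$$

*(c) If also $\beta\in\{1,2\}$ and $\xi$ has a bounded density on $\mathbb R^\beta$, then $\rho(X)$ satisfies a full LDP, with $\mathcal I=+\infty$ on $[0,1)$.*

For $\beta\in\{1,2\}$, let $\kappa\ge1$ be the smallest constant with $\Lambda\le\kappa\Lambda_0$. The law is *sharp sub-Gaussian* if $\kappa=1$. Define
$$F_\kappa(r)=\min_{r^{-2}\le\gamma\le1}\Big\{h(r^2\gamma)+\frac{r^2(1-\gamma)}{2(\gamma+\kappa(1-\gamma))}\Big\}.$$
The two endpoints give $F_\kappa(r)\le\min\{h(r^2),\,r^2/(2\kappa)\}$.

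**Theorem 2.** *Let $\beta\in\{1,2\}$. Regularity is not assumed.*

*(a) If $r>1$ and $r^2(\kappa^2-1)\le\kappa^2$, then $\frac1N\log\mathbb P(\rho(X)\ge r)\to-\beta h(r^2)$.*

*(b) For every $r>1$, all limit points of $-\frac1N\log\mathbb P(\rho(X)\ge r)$ lie in $[\beta h_+(r^2/\kappa),\,\beta F_\kappa(r)]$. In particular, the Ginibre rate holds for all $r>1$ if and only if $\kappa=1$.*

*(c) If $\Lambda_\infty=0$, for example if $\xi$ is bounded, then $\mathcal I(r)=\beta F_\kappa(r)$ for all sufficiently large $r$.*

**Theorem 3.** *There is a real symmetric sub-Gaussian law for which neither $\rho(X)$ nor $\max(\rho(X),1)$ satisfies an LDP at speed $N$.*

For example, Theorems 1(a,b) and 2 cover the centered adjacency matrix of a dense random directed graph with loops. Its entry law has $\kappa>1$ unless the edge probability is $1/2$.

Theorem 1(c) uses Han's lower-tail bound. We prove nothing about $\mathbb P(\rho(X)\le r)$ for $r<1$, which remains open for discrete laws [H, Remark 1.5].

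### Method

We adapt the idea of Boursier and Guionnet [BG] for the deformed GOE. They estimate the law of an extreme eigenvalue directly, by integrating over its eigenvector. The Jacobian is a determinant, which is deterministic at speed $N$. What remains is a self-consistent variational problem over a low-entropy profile of the eigenvector.

Here the profile is the eigenvector up to permutation, and the determinant cancels exactly against the dilation $v\mapsto zv$. As a result, an eigenvalue at $z$ is as likely as the event that $Xv$ is nearly a *rearrangement* of $zv$, for the best *deterministic* vector $v$. That event concerns only $N$ i.i.d. scalars.

We impose the eigenvector equation through a Gaussian weight. This weight also appears in [H]; see [BP, F] for related integrals. The importance of the scale $N^{-1/4}$ was discovered for Wigner matrices in [AGH, CDG].

## 2. Preliminaries

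We write $\|\cdot\|$ for the Euclidean or Hilbert–Schmidt norm. Put $A=X-z$, and let $s_k(z)$ be its $k$-th smallest singular value. It is $1$-Lipschitz in $z$. Events are *negligible* if their probabilities are eventually below $e^{-LN}$ for every $L$.

By the standard net bound [V, Theorem 4.4.5], for every $L$ there is $K$ such that
$$\mathbb P(\|X\|_{\rm op}>K)\le e^{-LN}.\tag{2.1}$$

A convex function between $0$ and $C|t|^2$ is $O(R)$-Lipschitz on $\{|t|\le R\}$. This applies uniformly to the functions $s^{-2}\Lambda(s\,\cdot)$. Consequently, uniformly in the direction of $t$,
$$\Lambda(t)=\Lambda_0(t)+o(|t|^2)\quad(t\to0),\qquad \Lambda(t)\le\Lambda_\infty(t)+o(|t|^2)\quad(|t|\to\infty).\tag{2.2}$$

**Lemma 2.1.** *Let $|z|>1$. There are numbers $D_\tau$, decreasing to $2\log|z|$ as $\tau\downarrow0$, such that for all $\tau,\eta>0$ the event $|\frac1N\log\det(A^*A+\tau)-D_\tau|>\eta$ is negligible.*

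*Proof.* The empirical singular value distribution of $A$ converges weakly in probability to a law $\nu_z$ independent of $\xi$ [BC, Section 4]. By the Gaussian case, $\nu_z$ is the law of $|\mathsf c-z|$ for a circular element $\mathsf c$. Since $\mathsf c$ has spectral radius one and its positive powers have trace zero, $\int\log s\,d\nu_z=\log|z|$.

Let $f(s)=\log(s^2+\tau)$ and $D_\tau=\int f\,d\nu_z$. By (2.1), $\frac1N\sum_kf(s_k(z))\to D_\tau$ in probability.

For concentration we follow [GZ]. Since $f''$ is integrable, $f$ is a difference of two even convex Lipschitz functions. So $\frac1N\sum_kf(s_k(z))$ is a difference of two convex $O(1/N)$-Lipschitz functions of the array $(\xi_{ij})$.

Truncate the entries at modulus $N^{1/4}$. By exponential Markov,
$$\mathbb P\Big(\sum_{i,j}|\xi_{ij}|^2\mathbf 1_{|\xi_{ij}|>N^{1/4}}>\eta^2N^2\Big)\le e^{-c\eta^2N^2}$$
for large $N$. Off this event, truncation changes the statistic by $O(\eta)$. For the truncated array, Talagrand's inequality for convex Lipschitz functions [T] bounds the probability of an $\eta$-deviation from the median by $4e^{-c\eta^2N^{3/2}}$. Convergence in probability identifies the centering. ∎

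**Lemma 2.2.** *Let $q_n\to q$ weakly, with bounded second moments. Let $p_n,p$ be their convolutions with a fixed nondegenerate Gaussian on $\mathbb C$. If $Q$ has finite second moment, then $H(Q|p_n)\to H(Q|p)$ in $[0,\infty]$.*

*Proof.* The densities converge pointwise. They are uniformly bounded above, and Jensen's inequality gives $\log p_n(x)\ge-C(1+|x|^2)$. Apply dominated convergence to $H(Q|p_n)=H(Q|p)+\int\log(p/p_n)\,dQ$. ∎

## 3. Integrating over the eigenvector

Fix $|z|>1$, $k\ge1$ and $\varepsilon>0$. For $V,W\in\mathbb C^{N\times k}$ let $d(V,W)=\min_\pi\|V-\pi W\|$, where $\pi$ ranges over permutation matrices.

Let $G\in\mathbb C^{N\times k}$ be independent of $X$, with i.i.d. circular Gaussian entries of variance $1/N$. The density of $\varepsilon G$ is
$$\phi(W)=(N/\pi\varepsilon^2)^{Nk}e^{-N\|W\|^2/\varepsilon^2}.$$
Define
$$E(V,\delta)=\{d(XV+\varepsilon G,\,zV)\le|z|\delta\},\qquad \Pi_\varepsilon(V,\delta)=\mathbb P(E(V,\delta)).$$

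**Lemma 3.1.** *Let $\delta_N\to0$ and $B=\{V:d(V,V_*)\le\delta_N\}$. For fixed $K$, uniformly over $V_*$ of bounded norm,*
$$|z|^{2Nk}\,\mathbb E\Big[\mathbf 1_{\|X\|_{\rm op}\le K}\int_B\phi(AV)\,dV\Big]=e^{o(N)}\,\mathbb P\big(E(V_*,\delta_N),\ \|X\|_{\rm op}\le K\big).$$

*Proof.* Fix $V\in B$ and choose $\pi$ with $\|V-\pi V_*\|\le\delta_N$. If $\|X\|_{\rm op}\le K$, then
$$\phi(AV)=e^{O(N\delta_N)}\phi(zV-X\pi V_*).$$
The matrix $X\pi$ has the same law and the same norm as $X$, so we may delete $\pi$ inside the expectation. Finally,
$$|z|^{2Nk}\int_B\phi(zV-XV_*)\,dV=\mathbb P(XV_*+\varepsilon G\in zB\mid X).\qquad∎$$

Let $\mathcal S_k$ be the set of $V$ such that $\|V-2U\|\le\frac12$ for some $U$ with orthonormal columns.

This set is covered by $e^{o(N)}$ balls for $d$, centered in $\mathcal S_k$, of radius $\delta_N^0=C_k/\log N$. To see this, round the real coordinates of $\sqrt NV$ toward zero to multiples of $1/\log N$, and record the multiset of rows. At most $O(N/\log^2N)$ rows have norm above $\log N$, and each takes $N^{O(1)}$ possible values. The other rows take $(\log N)^{O(1)}$ values, each with multiplicity at most $N$. So there are $e^{O(N/\log N)}$ multisets.

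**Proposition 3.2.**

*(a) Fix $k,\eta,L$. For every sufficiently small $\varepsilon$ there is $c>0$ such that, for large $N$,*
$$\mathbb P(s_k(z)\le c)\le e^{\eta N}\sup_{V\in\mathcal S_k}\Pi_\varepsilon(V,\delta_N^0)+e^{-LN}.$$

*(b) Let $k=1$ and $\delta_N\to0$. Suppose $\|v_N\|$ has a finite limit that is at least $1$. For all $c,\varepsilon>0$,*
$$\liminf\tfrac1N\log\Pi_\varepsilon(v_N,\delta_N)\le\max\Big\{\liminf\tfrac1N\log\mathbb P(s_1(z)\le c),\ \log2-\frac{c^2}{8\varepsilon^2}\Big\}.$$

*Proof.* Both parts use the Gaussian integral
$$\int\phi(AW)\,e^{-N\tau\|W\|^2/\varepsilon^2}\,dW=\det(A^*A+\tau)^{-k}.\tag{3.1}$$

(a) Choose $\tau$ so that $\det(A^*A+\tau)^k\le|z|^{2Nk}e^{\eta N/4}$ off a negligible event. After normalization, the Gaussian measure in (3.1) satisfies $\mathbb E\|W\|^2\le k\varepsilon^2/\tau$. If $\varepsilon^2\le\tau/(8k)$, it gives mass at least $1/2$ to $\{\|W\|\le\frac12\}$.

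If $s_k(z)\le c$, there is $U$ with orthonormal columns and $\|AU\|^2\le kc^2$. Put $V=2U+W$ and average over $W\mapsto-W$. This gives
$$\int_{\mathcal S_k}\phi(AV)\,dV\ge e^{-4kNc^2/\varepsilon^2}\int_{\|W\|\le1/2}\phi(AW)\,dW\ge\tfrac12e^{-4kNc^2/\varepsilon^2}\det(A^*A+\tau)^{-k}.$$
Choose $c$ with $4kc^2/\varepsilon^2=\eta/4$. Off the negligible event, $s_k(z)\le c$ then implies
$$|z|^{2Nk}\int_{\mathcal S_k}\phi(AV)\,dV\ge\tfrac12e^{-\eta N/2}.$$
Now use (2.1), Markov's inequality, the covering, and Lemma 3.1.

(b) On the ball $B$ around $v_N$ we have $\frac12\le\|v\|\le R$ for a constant $R$ and large $N$. By (3.1),
$$\int_B\phi(Av)\,dv\le e^{N\tau R^2/\varepsilon^2}\det(A^*A+\tau)^{-1}\Big(\mathbf 1_{s_1(z)\le c}+2^Ne^{-Nc^2/(8\varepsilon^2)}\Big).$$
For the case $s_1(z)>c$ we used
$$\|Av\|^2\ge\tfrac12(\|Av\|^2+\tau\|v\|^2)-\tau R^2+c^2/8.$$
The determinant is always at least $\tau^N$. Off a negligible event it is at least $|z|^{2N}e^{-\eta N}$. Take expectations and apply Lemma 3.1 and (2.1). After $N\to\infty$, let $K\to\infty$ and $\eta,\tau\to0$. ∎

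## 4. From small singular values to eigenvalues

A non-normal matrix can have an approximate eigenvector far from its spectrum. We show that this does not affect our exponential rates. The reason is that each further approximate eigenvector has a cost of order $N$.

**Lemma 4.1.** *For $|z|>1$ there is $c_z>0$ with the following property. For every $k$ there is $c>0$ such that $\mathbb P(s_k(z)\le c)\le e^{-c_zkN}$ for large $N$.*

*Proof.* If $V\in\mathcal S_k$, then $\|V\|_{\rm op}\le5/2$ and $\sqrt k\le\|V\|\le3\sqrt k$. Put $\theta=(|z|-1)/3$. For large $N$, the event $E(V,\delta_N^0)$ forces
$$\|XV\|\ge(1+\theta)\|V\|\qquad\text{or}\qquad\varepsilon\|G\|\ge\theta\sqrt k.$$
For small $\varepsilon$, the second event has probability at most $e^{-kN}$.

The Hanson–Wright inequality [RV] says that a quadratic form with matrix $M$ in independent centered sub-Gaussian variables deviates from its mean by $x$ with probability at most
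$$2\exp\big(-c\min\{x^2/\|M\|^2,\ x/\|M\|_{\rm op}\}\big).$$
Its proof by decoupling applies equally to independent complex variables. The form $\|XV\|^2$ has mean $\|V\|^2$, with $\|M\|_{\rm op}\le C/N$ and $\|M\|^2\le Ck/N$. So the first event has probability at most $2e^{-c'kN}$, with $c'$ independent of $k$. Apply Proposition 3.2(a). ∎

The next lemma is a compactness version of the analytic Fredholm theorem.

**Lemma 4.2.** *Fix $K,k,c,\delta>0$ and $|z_0|>r_1>0$. There is $c'>0$ such that the following holds in every dimension. Suppose $\|Y\|_{\rm op}\le K$, and the $k$-th smallest singular value of $Y-z$ is at least $c$ for all $|z|\ge r_1$. If $s_{\min}(Y-z_0)\le c'$, then $Y$ has an eigenvalue within distance $\delta$ of $z_0$.*

*Proof.* Otherwise there are counterexamples $Y_n$ with $s_{\min}(Y_n-z_0)\to0$. Along a subsequence, the $1$-Lipschitz functions $s_{\min}(Y_n-z)$ converge locally uniformly to a function $\sigma$. We have $\sigma(z_0)=0$, and $\sigma(z)>0$ for $|z|>K$.

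Fix $z_1\in\Omega=\{|z|>r_1\}$. Add $c$ to the $k$ smallest singular values of $Y_n-z_1$. This gives $Y_n-z_1=B_n-U_nW_n$, where $\|B_n^{-1}\|_{\rm op}\le1/c$, the matrix $U_n$ has $k$ columns, and $U_n,W_n$ are bounded. For $|z-z_1|<c/2$ set
$$R_n=(B_n-(z-z_1))^{-1},\qquad M_n=\mathrm{Id}_k-W_nR_nU_n.$$
These functions are holomorphic and uniformly bounded. The matrices $Y_n-z$ and $M_n(z)$ are invertible together, and then
$$(Y_n-z)^{-1}=R_n+R_nU_nM_n^{-1}W_nR_n,\qquad M_n^{-1}=\mathrm{Id}_k+W_n(Y_n-z)^{-1}U_n.$$
Hence $\sigma(z)=0$ if and only if $\det M_n(z)\to0$. By Montel's theorem, $\{\sigma=0\}$ is locally the zero set of a holomorphic function.

The set of non-isolated zeros of $\sigma$ is therefore open and closed in the connected set $\Omega$. It is not all of $\Omega$, so it is empty.

Thus $\sigma>0$ on some circle around $z_0$ of radius less than $\delta$. The resolvents of $Y_n$ are eventually uniformly bounded on this circle, and they are holomorphic inside it. The maximum principle bounds them at $z_0$, which is a contradiction. ∎

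**Corollary 4.3.** *For $|z_0|>1$ and $\delta,L>0$ there is $c'>0$ such that, for large $N$,*
$$\mathbb P(s_1(z_0)\le c')\le\mathbb P(\operatorname{dist}(z_0,\operatorname{spec}X)\le\delta)+e^{-LN}.$$

*Proof.* Take $1<r_1<|z_0|$, and choose $K$ by (2.1) with $L+1$ in place of $L$. Apply Lemma 4.1, with failure probability $e^{-(L+1)N}$, at each point of the annulus $r_1\le|z|\le K+1$. By compactness and the Lipschitz property, finitely many points suffice to verify the hypotheses of Lemma 4.2. For $|z|>K+1$ we have $s_1(z)\ge1$ when $\|X\|_{\rm op}\le K$. ∎

## 5. The cost of reproducing a profile

In this section $k=1$, and $z,\varepsilon$ are fixed. For $v\in\mathbb C^N$ put $y=\sqrt Nv$. The variables $S_i=\sqrt N(Xv+\varepsilon G)_i$ are i.i.d., with log-Laplace transform
$$\Phi_v(t)=\frac{\varepsilon^2|t|^2}4+\sum_j\Lambda(tv_j).$$
The event $E(v,\delta)$ says that $\frac1N\sum_i|S_{\pi(i)}-zy_i|^2\le|z|^2\delta^2$ for some permutation $\pi$.

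**Proposition 5.1.** *If $v=v_N\in\mathcal S_1$ and $\delta_N\to0$, then $\limsup\frac1N\log\Pi_\varepsilon(v,\delta_N)\le-I_\varepsilon(z)$.*

*Proof.* Start with a subsequence realizing the upper limit. We pass to further subsequences freely. Recall that $3/2\le\|v\|\le5/2$.

*Step 1: separating the scales.* We may assume that $\frac1N\sum\delta_{y_i}\to m_0$ weakly. We may also assume that, for every integer $R$, the sums $\sum_{|y_i|\le R}|v_i|^2$ and $\sum_{|v_i|\ge1/R}|v_i|^2$ converge. Their limits are bounded and increasing in $R$.

Let $R_N\to\infty$ slowly enough, and partition the indices into
$$T_0=\{i:|y_i|\le R_N\},\qquad T_2=\{i:|v_i|\ge1/R_N\},\qquad T_1=(T_0\cup T_2)^c .$$
A diagonal argument gives
$$\lim_{R\to\infty}\limsup_N\Big(\sum_{i\in T_0,\ |y_i|>R}|v_i|^2+\sum_{i\in T_2,\ |v_i|<1/R}|v_i|^2\Big)=0.\tag{5.1}$$
In particular, $\frac1N\sum_{T_0}f(y_i)\to\int f\,dm_0$ for continuous $f$ of at most quadratic growth.

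For $a=1,2$ put $m_a^N=N^{a/2-1}\sum_{i\in T_a}\delta_{N^{-a/4}y_i}$. The profile $\mathbf m^N=(m_0,m_1^N,m_2^N)$ has norm $\|v\|+o(1)\ge1$. Let $\Phi_a^N$ and $p_N$ be its associated functions and measure.

By (2.2), $\Phi_v(t)-\Phi_0^N(t)\to0$ for each $t$. So, along a subsequence, the law of $S_1$ and the measure $p_N$ have the same weak limit $p$. By Lemma 2.2,
$$H(Q|p_N)\to H(Q|p).\tag{5.2}$$

*Step 2: a tilt for each large coordinate.* Put $\Psi_a(t)=N^{a/2}\Phi_a^N(N^{-a/4}t)$. Explicitly,
$$\Psi_1(t)=\frac{\varepsilon^2|t|^2}4+\int\Lambda_0(tu)\,dm_0+\sum_{T_1}\Lambda(tv_j)+\sum_{T_2}\Lambda_\infty(tv_j),$$
$$\Psi_2(t)=\frac{\varepsilon^2|t|^2}4+N\int\Lambda(tu/\sqrt N)\,dm_0+\sum_{T_1\cup T_2}\Lambda_\infty(tv_j).$$
For $i\in T_a$, $a=1,2$, let $w_i=\Psi_a^*(zy_i)$. Call $i$ *active* if $i\in T_1$, or if $i\in T_2$ and $|v_i|\ge R_N^{-1/2}$. Since $w_i\le|zy_i|^2/\varepsilon^2$, (5.1) gives
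$$J_\varepsilon(z,\mathbf m^N)=H(Q|p_N)+\frac1N\sum_{i\text{ active}}w_i+o(1).\tag{5.3}$$

We have $c|t|^2\le\Psi_a(t)\le C|t|^2$. So the maximizer $t_i$ in the definition of $w_i$ satisfies $c'|y_i|\le|t_i|\le C'|y_i|$. We claim that, uniformly over active $i\in T_a$,
$$\Phi_v(t_i)\le\Psi_a(t_i)+o(|y_i|^2).\tag{5.4}$$

For $a=1$, we have $|t_i|\to\infty$ and $|t_i|/\sqrt N\to0$. Thus, for fixed $R$, $t_iv_j\to0$ when $|y_j|\le R$, and $|t_iv_j|\to\infty$ when $|v_j|\ge1/R$. Use (2.2) for these $j$, and (5.1) for the other $j\in T_0\cup T_2$.

For $a=2$, we have $|t_iv_j|\ge c'\sqrt{R_N}$ for every $j\notin T_0$, so (2.2) applies to these $j$. For $j\in T_0$, put $\theta=t_i/\sqrt N$, which is bounded. The functions $u\mapsto\Lambda(\theta u)/|\theta|^2$ are locally equicontinuous and bounded by $C|u|^2$. Hence
$$\sum_{T_0}\Lambda(\theta y_j)=N\int\Lambda(\theta u)\,dm_0+o(|t_i|^2).$$
This proves (5.4).

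Now round each $t_i$ to the lattice $\mathbb Z^2\subset\mathbb C$. This changes $\operatorname{Re}(t_izy_i)-\Phi_v(t_i)$ by $O(|y_i|)=o(|y_i|^2)$. The rounded points satisfy $\sqrt{R_N}\le|t_i|\le C|y_i|$ and
$$\operatorname{Re}(t_izy_i)-\Phi_v(t_i)-|t_i|\ge w_i-o(|y_i|^2).\tag{5.5}$$

*Step 3: one test function for all permutations.* Let $f$ be bounded and Lipschitz, and define $g$ by
$$e^{g(x)}=e^{f(x)}+\sum_{t\in\mathbb Z^2,\ |t|\ge\sqrt{R_N}}e^{\operatorname{Re}(tx)-\Phi_v(t)-|t|}.$$
Then $\mathbb Ee^{g(S_1)}\to\int e^f\,dp$.

On $E(v,\delta_N)$, let $\pi$ be a matching permutation. For active $i$, bound $g(S_{\pi(i)})$ below using the term $t=t_i$. For the other $i$, use $g\ge f$. There are $o(N)$ active indices, and $\sum|t_i|^2=O(N)$. So Cauchy–Schwarz and (5.5) give
$$\frac1N\sum_ig(S_i)\ge\int f\,dQ+\frac1N\sum_{i\text{ active}}w_i-o(1).$$
By Markov's inequality and independence,
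$$-\frac1N\log\Pi_\varepsilon(v,\delta_N)\ge\int f\,dQ-\log\int e^f\,dp+\frac1N\sum_{i\text{ active}}w_i-o(1).$$
Let $N\to\infty$ and then take the supremum over $f$, which produces $H(Q|p)$. By (5.2) and (5.3), the result is $\liminf J_\varepsilon(z,\mathbf m^N)\ge I_\varepsilon(z)$. ∎

**Remark 5.2.** Suppose that along some sequence of dimensions, $\sup_{|t|\le C\sqrt N}\Lambda(t)=o(N)$ for every $C$. Along that sequence, Proposition 5.1 holds with $L_{22}$ replaced by $0$. Indeed, $|T_2|=O(R_N^2)$, and active $i\in T_2$ have $|y_i|^2\ge N/R_N$. So $\sum_{j\in T_2}\Lambda(t_iv_j)=o(|y_i|^2)$ if $R_N$ grows slowly enough. Nothing else changes.

**Proposition 5.3.** *Let $J_\varepsilon(z,\mathbf m)<\infty$, and assume that $\xi$ is regular or that $m_2=0$. There are $v_N$ with $\|v_N\|\to\|\mathbf m\|$, and $\delta_N\to0$, such that*
$$\liminf\tfrac1N\log\Pi_\varepsilon(v_N,\delta_N)\ge-J_\varepsilon(z,\mathbf m).$$

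*Proof.* For $a=1,2$ and each atom $u$ of $m_a$, give $y$ exactly $\lfloor N^{1-a/2}m_a(\{u\})\rfloor$ coordinates equal to $N^{a/4}u$. Choose the other $n=N-O(\sqrt N)$ coordinates so that their empirical law tends to $m_0$ in the Wasserstein distance $W_2$. Then $\|v\|\to\|\mathbf m\|$.

Coordinates of type $b$ contribute to $N^{-a/2}\Phi_v(N^{a/4}t)$ through the integrand $s^{-2}\Lambda(stu)$, with $s=N^{(a+b-2)/4}$. Hence
$$N^{-a/2}\Phi_v(N^{a/4}t)\to\Phi_a(t).$$
If $m_2=0$, we need this only for $a=0,1$, where $\Lambda_\infty$ does not occur.

The relevant limits $\Phi_a$ are finite and differentiable everywhere. The Gärtner–Ellis theorem [DZ, Theorem 2.3.6] therefore gives, for $a=1,2$, each atom $u$ of $m_a$, and $\delta>0$,
$$\mathbb P(|N^{-a/4}S_1-zu|<\delta)\ge\exp\big(-N^{a/2}(\Phi_a^*(zu)+o(1))\big).$$
Impose this event on every row of type $1$ or $2$. The total cost is at most $N$ times the last two terms of $J_\varepsilon$, up to $o(N)$.

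Let $\mathcal E$ be the event that the empirical law of the other $n$ variables $S_i$ is within $\delta$ of $Q$ in $W_2$. Then $Q^{\otimes n}(\mathcal E)\to1$. The entropy inequality and Lemma 2.2 give
$$\log\mathbb P(\mathcal E)\ge-\frac{nH(Q\,|\operatorname{law}S_1)+\log2}{Q^{\otimes n}(\mathcal E)}=-NH(Q|p)-o(N).$$
All these events are independent. Together they imply $E(v,C\delta)$, with $C$ independent of $\delta$. Let $\delta=\delta_N\to0$ slowly. ∎

## 6. Proof of Theorem 1

**Part (a).** Propositions 3.2(a) and 5.1 give
$$\lim_{c\downarrow0}\limsup_N\tfrac1N\log\mathbb P(s_1(z)\le c)\le-I(z).$$
An eigenvalue within $c$ of $z$ forces $s_1(z)\le c$. A finite covering and (2.1) now give the upper bound for closed sets.

For the lower bound, fix $c>0$. By Propositions 3.2(b) and 5.3,
$$-I(z)\le-I_\varepsilon(z)\le\max\Big\{\liminf\tfrac1N\log\mathbb P(s_1(z)\le c),\ \log2-\frac{c^2}{8\varepsilon^2}\Big\}.$$
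Since $I(z)<\infty$, letting $\varepsilon\to0$ gives
$$\liminf\tfrac1N\log\mathbb P(s_1(z)\le c)\ge-I(z).\tag{6.1}$$
Corollary 4.3 with $L>I(z)$ gives the lower bound for open sets.

**Remark 6.1.** The upper bound did not use regularity. Without regularity, the lower bound holds with $I$ replaced by the function $I^\flat$ defined using only profiles with $m_2=0$.

For part (b) we need to compare the values of $I$ along a ray.

**Lemma 6.2.** *For every entry law and every $|z|>1$,*
$$I(\lambda z)\le\lambda I(z)\qquad\text{if }|z|^{-1}<\lambda<1,\tag{6.2}$$
$$I(\lambda z)\le\lambda^3I(z)+C_z(\lambda-1)\qquad\text{if }1<\lambda\le2.\tag{6.3}$$

*Proof.* Fix $\varepsilon$ and $\mathbf m$, and let $Y\sim m_0$. We construct a profile $\mathbf m'$ for $\lambda z$ with $\|\mathbf m'\|\ge\|\mathbf m\|$. Primes denote the objects associated with $\mathbf m'$ and $\lambda z$.

For a measure $m$, write $q_m(t)=\int\Lambda_0(tu)\,dm(u)$. Use the same notation for random variables. For a nonnegative quadratic form $q$, let $G_q$ be an independent centered Gaussian with log-Laplace transform $q$. Put
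$$Tq(t)=\mathbb E\,q\big(t\xi/(\lambda z)\big)=\mathbb E\,\Lambda_0\big(tG_q/(\lambda z)\big).$$
If $q\le C|t|^2$, then $Tq\le C|\lambda z|^{-2}|t|^2$.

Suppose we are given a variable $Y_1$ and a measure $m_1'$ for which
$$\Delta=q_{Y_1}+q_{m_1'}-q_Y-q_{m_1}\ge0.$$
Set $q=\sum_{j\ge0}T^j\Delta$, so that $q=\Delta+Tq$. Let $m_0'$ be the law of $Y'=Y_1+G_q/(\lambda z)$, and let $m_2'=m_2$. Then $\Phi_0'=\Phi_0+q$. Therefore
$$p'=p*\operatorname{law}(G_q),\qquad Q'=\operatorname{law}(\lambda zY_1+G_q).\tag{6.4}$$

*The case $\lambda<1$.* Take $m_1'=m_1$, and let $\lambda zY_1$ have law $\lambda Q+(1-\lambda)p$. For convex $\Psi\ge0$ with $\Psi(0)=0$,
$$\mathbb E\Psi(Y_1)\ge\lambda\,\mathbb E\Psi(Y/\lambda)\ge\mathbb E\Psi(Y).$$
Thus $\Delta\ge0$. By Jensen's inequality, also $\mathbb E\Psi(Y')\ge\mathbb E\Psi(Y)$. It follows that $\|\mathbf m'\|\ge\|\mathbf m\|$ and $\Phi_a'\ge\Phi_a$.

Consequently $(\Phi_a')^*(\lambda zu)\le\lambda\Phi_a^*(zu)$. By (6.4), data processing and convexity of entropy, $H(Q'|p')\le\lambda H(Q|p)$. This proves (6.2).

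*The case $\lambda>1$.* Take $Y_1=\lambda Y$, and multiply the weights of $m_1$ by $\lambda$ to obtain $m_1'$. Then $\Delta\ge(\lambda^2-1)q_Y$, and the norm increases.

Convexity of $\Lambda$ and homogeneity of $\Lambda_0,\Lambda_\infty$ give $\Phi_a'(t)\ge\lambda^2\Phi_a(t/\lambda)$ for $a=1,2$. Hence $(\Phi_a')^*(\lambda zu)\le\lambda^2\Phi_a^*(zu)$. The last two terms of $J_\varepsilon$ thus grow by a factor at most $\lambda^3$.

The relative entropy of $x+G_q$ with respect to $G_q$ is $q^*(x)$. By (6.4), the chain rule and data processing,
$$H(Q'|p')\le H(Q|p)+\mathbb E\,q^*\big((\lambda^2-1)zY\big).\tag{6.5}$$

We claim that $(\operatorname{Re}wz)^2\le C_z(\Lambda_0+T\Lambda_0)(w)$ for all $w\in\mathbb C$. Both sides are quadratic forms, so it suffices to compare their kernels. Suppose the right side vanishes at $w\ne0$, and take $x\ne0$ in the support of $\xi$. Then $wx$ and $wx^2/z$ are purely imaginary. So $x/z$ is real and $wz$ is purely imaginary, which proves the claim.

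It follows that $q(t)\ge C_z^{-1}(\lambda^2-1)\,\mathbb E(\operatorname{Re}tzY)^2$. Diagonalizing the second moment matrix of $zY$ shows that the last term of (6.5) is at most $C_z(\lambda^2-1)$. This proves (6.3). ∎

**Part (b).** By the proof of part (a),
$$I(z)=\sup_{\delta>0}\liminf_N\Big(-\tfrac1N\log\mathbb P(\operatorname{dist}(z,\operatorname{spec}X)<\delta)\Big).$$
So $I$ is lower semicontinuous, and hence so is $\mathcal I$. Lemma 4.1 and (6.1) show that $I>0$, and therefore $\mathcal I(r)>0$ for $r>1$.

By (6.2), $\mathcal I(r)/r$ is nondecreasing. Thus $\mathcal I$ is strictly increasing and tends to infinity. It is left-continuous by lower semicontinuity, right-continuous by (6.3), and continuous at $1$ by (1.1).

By (6.3), the infima of $I$ over $\{|z|>r\}$ and $\{|z|\ge r\}$ agree. The same holds for $\{\operatorname{Re}z>r\}$ and $\{\operatorname{Re}z\ge r\}$. Part (a) now gives both limits. Tail asymptotics with a continuous, strictly increasing rate give the LDP, by taking differences of tails.

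**Part (c).** Under these hypotheses, [H, Theorem 1.3] states that $\mathbb P(\rho(X)\le r)\le e^{-c_rN^2}$ for each $r<1$ and large $N$. Combine this with part (b). ∎

## 7. Proof of Theorem 2

### A test profile

We first show that
$$\inf_{|z|=r}I^\flat(z)\le\beta F_\kappa(r).\tag{7.1}$$
Fix $\gamma\in[r^{-2},1]$ and put $\Psi=\gamma\Lambda_0+(1-\gamma)\Lambda$. We have $\sup_t\Psi(t)/|t|^2=(\gamma+\kappa(1-\gamma))/(2\beta)$. By Legendre duality,
$$\inf_{x\ne0}\frac{\Psi^*(x)}{|x|^2}=\frac\beta{2(\gamma+\kappa(1-\gamma))}.$$
Take a near-minimizer $x$, which is real when $\beta=1$. Write $x=zu^2$ with $|z|=r$ and $u>0$. Let $m_1=(1-\gamma)u^{-2}\delta_u$ and $m_2=0$.

For $\beta=2$, let $m_0$ be circular Gaussian of variance $\gamma$. For $\beta=1$, let it have independent centered Gaussian real and imaginary parts, of variances $\gamma$ and $\varepsilon^2/(2(r^2-1))$. In the latter case the imaginary parts of $Q$ and $p$ have the same law.

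In both cases $\|\mathbf m\|\ge1$, the measures $Q$ and $p$ are Gaussian, and $H(Q|p)\to\beta h(r^2\gamma)$ as $\varepsilon\to0$. Also $\Phi_1(t)\ge u^{-2}\Psi(tu)$. So the second term of $J_\varepsilon$ is at most $(1-\gamma)r^2\Psi^*(x)/|x|^2$. This proves (7.1).

By Remark 6.1 and continuity of $F_\kappa$,
$$\liminf\tfrac1N\log\mathbb P(\rho(X)>r)\ge-\beta F_\kappa(r).\tag{7.2}$$

### Lower bounds on the rate

**Lemma 7.1.** *Suppose $L_{12}=L_{21}\le\kappa'\Lambda_0$ and $L_{22}\le\kappa''\Lambda_0$, with $\kappa',\kappa''\in[0,\kappa]$. This always holds with $\kappa'=\kappa''=\kappa$. Let $|z|=r$.*

*(i) If $\beta=2$ or $z$ is real, there are $\gamma_0,\gamma_1,\gamma_2\ge0$ with sum $1$ such that*
$$\frac{I(z)}\beta\ge \mathcal B:=h_+\Big(\frac{r^2\gamma_0}{1+(\kappa-1)\gamma_2}\Big)+\frac{r^2\gamma_1}{2(\gamma_0+\kappa\gamma_1+\kappa'\gamma_2)}+\frac{r^2\gamma_2}{2(\kappa\gamma_0+\kappa'\gamma_1+\kappa''\gamma_2)},$$
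*with the convention $0/0=0$.*

*(ii) If $\beta=1$ and $z$ is not real, then $I(z)\ge2h_+(r^2/\kappa)$.*

*(iii) In all cases there is $x\ge0$ such that $I(z)/\beta\ge h_+(r^2(1-\kappa x))+r^2x/(2\kappa)$.*

*Proof.* Suppose a law $p$ on $\mathbb R^n$ has log-Laplace transform at most $\frac12\langle t,\Sigma t\rangle$. Integrating against a Gaussian in $t$ gives
$$\int e^{\theta\langle x,\Sigma^{-1}x\rangle/2}\,dp\le(1-\theta)^{-n/2},\qquad0\le\theta<1.$$
The variational formula for entropy, optimized over $\theta$, then yields
$$H(Q|p)\ge n\,h_+\Big(\frac1n\int\langle x,\Sigma^{-1}x\rangle\,dQ\Big).\tag{7.3}$$

By dilation invariance, $I(z)$ is a limit of values $J_\varepsilon(z,\mathbf m)$ with $\varepsilon\to0$ and $\|\mathbf m\|=1$. We pass to a subsequence along which the bounded quantities below converge.

(i) For $\beta=2$, put $\gamma_a=\int|u|^2dm_a$. Then $\Phi_a(t)\le(d_a+\varepsilon^2)|t|^2/4$, where
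$$d_0=1+(\kappa-1)\gamma_2,\qquad d_1=\gamma_0+\kappa\gamma_1+\kappa'\gamma_2,\qquad d_2=\kappa\gamma_0+\kappa'\gamma_1+\kappa''\gamma_2.$$
Use (7.3) with $n=2$ for the entropy, and conjugate the bounds for $a=1,2$.

For $\beta=1$, choose a unit complex number $e$ maximizing $\ell=\sum_a\int(\operatorname{Re}eu)^2dm_a$. Then $\ell\ge1/2$. Put $\gamma_a=\ell^{-1}\int(\operatorname{Re}eu)^2dm_a$. For real $s$,
$$\Phi_a(se)\le(\ell d_a+\varepsilon^2/2)s^2/2.$$
Since $z$ is real, $\operatorname{Re}(ezu)=z\operatorname{Re}(eu)$. Project $Q$ and $p$ by $w\mapsto\operatorname{Re}(ew)$ and use (7.3) with $n=1$. In $\Phi_1^*$ and $\Phi_2^*$, restrict the supremum to $t\in\mathbb Re$.

(ii) Identify $\mathbb C$ with $\mathbb R^2$. Let $S$ be the second moment matrix of $m_0+m_1+m_2$, and let $Z$ be the matrix of multiplication by $z$. Put $\Sigma=\kappa(S+\frac{\varepsilon^2}2\mathrm{Id})$. Then $\Phi_a(t)\le\frac12\langle\bar t,\Sigma\bar t\rangle$ for each $a$. Since $h_+'\le\frac12$, (7.3) gives
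$$J_\varepsilon\ge2h_+\big(\tfrac12\operatorname{tr}(\Sigma^{-1}ZSZ^{T})\big).$$
If the limit of $S$ is invertible, the limiting trace is at least $2r^2/\kappa$, by the arithmetic–geometric mean inequality. Otherwise that limit has rank one. Since $z$ is not real, $Z$ moves its range, and the trace tends to infinity.

(iii) We use the inequality $(1-x)/(1+(\kappa-1)x)\ge1-\kappa x$ for $x\ge0$. For $\beta=2$, apply (i) with $x=1-\gamma_0$, noting that $d_1,d_2\le\kappa$.

For $\beta=1$ and any $z$, take $e,\ell$ as above and put $x=\ell^{-1}\int|u|^2d(m_1+m_2)$. By maximality of $\ell$, we have $\Phi_a(t)\le(\kappa\ell+o(1))|t|^2/2$. So the last two terms of $J_\varepsilon$ total at least $r^2x/(2\kappa)-o(1)$.

For the entropy, project by $w\mapsto\operatorname{Re}(erw/z)$. Under $Q$, the projection has second moment at least $r^2\ell(1-x)$. Under $p$, its log-Laplace transform at $s$ is at most $\ell(1+(\kappa-1)x+o(1))s^2/2$. Apply (7.3) with $n=1$. ∎

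### Conclusion

By Remark 6.1 and (6.2), for every entry law,
$$\limsup\tfrac1N\log\mathbb P(\rho(X)\ge r)\le-\mathcal I(r).$$

**Part (a).** By Lemma 7.1(iii) and convexity of $h_+$,
$$\frac{I(z)}\beta\ge h(r^2)+\frac x2\Big(\frac{r^2}\kappa-\kappa(r^2-1)\Big).$$
The bracket is nonnegative in the stated range. Combine this with (7.2) and $F_\kappa(r)\le h(r^2)$.

**Part (b).** In Lemma 7.1(i), each $d_a$ is at most $\kappa$. Since $h_+'\le\frac12$, we get $\mathcal B\ge h_+(r^2/\kappa)$. Together with Lemma 7.1(ii) and (7.2), this gives the two bounds. If $\kappa=1$, they both equal $\beta h(r^2)$. If $\kappa>1$, then $F_\kappa(r)\le r^2/(2\kappa)<h(r^2)$ for large $r$.

**Part (c).** We may assume $\kappa>1$. By (7.1) and $I\le I^\flat$, it suffices to prove $I(z)\ge\beta F_\kappa(r)$ for large $r=|z|$. If $\beta=1$ and $z$ is not real, this follows from Lemma 7.1(ii). Otherwise use Lemma 7.1(i) with $\kappa'=\kappa''=0$.

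Suppose first that $\gamma_0>1/(2\kappa)$. Then $d_0\le\bar\kappa:=\kappa-(\kappa-1)/(2\kappa)<\kappa$. Hence
$$\mathcal B\ge\frac{r^2}2\Big(\frac{\gamma_0}{\bar\kappa}+\frac{1-\gamma_0}\kappa\Big)-\frac12-\log r.$$
For large $r$, this exceeds $r^2/(2\kappa)\ge F_\kappa(r)$, uniformly in $\gamma_0$.

Suppose next that $\gamma_0\le1/(2\kappa)$. Replace $(\gamma_1,\gamma_2)$ by $(\gamma_1+\gamma_2,0)$. The first term of $\mathcal B$ grows by at most $r^2\gamma_0(\kappa-1)\gamma_2/2\le r^2\gamma_2/4$. The second grows by at most $r^2\gamma_2/2$. The third decreases by at least $r^2\gamma_2$. Therefore
$$\mathcal B\ge h_+(r^2\gamma_0)+\frac{r^2(1-\gamma_0)}{2(\gamma_0+\kappa(1-\gamma_0))}\ge F_\kappa(r).$$
For the last step, note that the middle expression decreases in $\gamma_0$ on $[0,r^{-2}]$. ∎

## 8. Proof of Theorem 3

**The law.** Let $x_n=2^{n^2}$ and fix a large $n_0$. Let $\xi$ be symmetric, with
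$$\mathbb P(|\xi|=x_n)=2^{-n}e^{-x_n^2/8}\quad(n\ge n_0),\qquad\mathbb P(|\xi|=2)=q,$$
and with the remaining mass at $0$. Choose $q$ to make the variance one. Then $q\uparrow1/4$ as $n_0\to\infty$.

For real $t$ and $x$,
$$e^{-x^2/8}(\cosh tx-1)\le C(e^{2t^2}-1).$$
For $|t|\ge1$ this follows from $|tx|\le x^2/8+2t^2$. For $|t|\le1$ it follows from $\cosh tx-1\le t^2(\cosh x-1)$. Also $\cosh2t\le e^{2t^2}$. Hence $\Lambda(t)\le2t^2$ when $n_0$ is large. Since $\Lambda(x_n/4)\ge x_n^2/8-O(n)$, we have $\kappa=4$.

Let $\xi'$ be an independent copy of $\xi$, and put $\psi(\theta)=\log\mathbb Ee^{\theta\xi\xi'}$. By symmetry, $e^{\psi(1/4)}\ge1+q^2(\cosh1-1)$. Now
$$1+\frac{\cosh1-1}{16}>1.0339>1.0328>\sqrt{16/15}.$$
So for large $n_0$ we have $\psi(1/4)>c_0:=\frac12\log\frac{16}{15}$. By Legendre duality there is $b>0$ with
$$c_1:=b/4-\psi^*(b)>c_0.$$

Below, $o_r(1)$ denotes a quantity tending to zero as $r\to\infty$.

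**Dimensions with no atom of order $\sqrt N$.** Take $N=x_nx_{n+1}$. For $|t|\le C\sqrt N$ and large $n$, the atoms of modulus at least $x_{n+1}$ contribute at most $1$ to the Laplace transform. Hence $\Lambda(t)\le|t|x_n+\log2=o(N)$.

By Remark 5.2, the upper bound of Theorem 1(a) holds along this sequence with $L_{22}=0$. Apply Lemma 7.1 to the modified rate, with $\kappa'=4$ and $\kappa''=0$.

Let $r=|z|$ be large. For nonreal $z$, the rate exceeds $r^2/8$. For real $z$, suppose $\mathcal B\le r^2/8$. The last two terms of $\mathcal B$ total at least $\frac{r^2}8(\gamma_1+\gamma_2+\gamma_2^2)$. Therefore
$$h_+\Big(\frac{r^2\gamma_0}{1+3\gamma_2}\Big)+\frac{r^2\gamma_2^2}8\le\frac{r^2\gamma_0}8.$$
This gives $\gamma_2^2\le\gamma_0\le1-\gamma_2$, so $\gamma_2\le2/3$. With $x=r^2\gamma_0$ we obtain $h_+(x/3)\le x/8$. Thus $x$ is bounded and $\gamma_2=O(1/r)$. It follows that
$$\mathcal B\ge h_+(x)+\frac{r^2}8\Big(\gamma_1\big(1+\tfrac34\gamma_0\big)+\gamma_2\Big)-o_r(1)=\frac{r^2}8+h_+(x)-\frac x{32}-o_r(1).$$
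The minimum of $h_+(x)-x/32$ is $-c_0$. We conclude that
$$\liminf_N\tfrac1N\log\mathbb P(\rho(X)\ge r)\le-\frac{r^2}8+c_0+o_r(1).\tag{8.1}$$

**Dimensions tuned to an atom.** Write
$$X=\begin{pmatrix}X_{11}&u^T\\ w&X'\end{pmatrix}.$$
By Cramér's theorem for half-lines [DZ, Corollary 2.2.19] and (2.1), there is $K$ such that the event
$$u^Tw\ge b(1-1/N),\qquad\max(\|u\|,\|w\|,\|X'\|_{\rm op})\le K$$
has probability $e^{-N\psi^*(b)+o(N)}$. This event is independent of $X_{11}$.

Let $r\ge2K$ and $\alpha=r-b/r+3K^3/r^2$. On the event above,
$$u^T(r-X')^{-1}w\ge u^Tw/r-2K^3/r^2.$$
If also $X_{11}\ge\alpha$, then for large $N$ the Schur complement $\zeta-X_{11}-u^T(\zeta-X')^{-1}w$ is negative at $\zeta=r$. It is continuous on $[r,\infty)$ and tends to $+\infty$. So $X$ has an eigenvalue larger than $r$.

For large $r$, along $N=\lfloor x_n^2/\alpha^2\rfloor$, we have $\mathbb P(X_{11}\ge\alpha)\ge e^{-N\alpha^2/8-o(N)}$. Since $\alpha^2/8=r^2/8-b/4+o_r(1)$,
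$$\limsup_N\tfrac1N\log\mathbb P(\rho(X)\ge r)\ge-\frac{r^2}8+c_1-o_r(1).\tag{8.2}$$

An LDP at speed $N$ for $\rho(X)$ or for $\max(\rho(X),1)$ would imply, for large $r$,
$$\limsup\tfrac1N\log\mathbb P(\rho(X)\ge r)\le\liminf\tfrac1N\log\mathbb P(\rho(X)>r-r^{-2}).$$
Since $c_1>c_0$, this contradicts (8.1) and (8.2). ∎
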